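\documentclass[11pt, leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{\bf Connectedness of Hecke Algebras\\ for $\GL(n)$ over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
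\maketitle

\begin{abstract}
Mazur proved that the Hecke algebra of weight two and prime level has
connected spectrum. We prove the corresponding statement for $\GL(n)$
over any global function field, with the determinant and all inertial
types prescribed. The ramification may be arbitrarily wild, and there is
no condition on the rank, the genus or the constant field. In particular,
if the inertial types are in general position, any two irreducible local
systems with these types and the same determinant are joined by a chain of
congruences along which the types do not change. The proof has two steps.
Integrality shows that an idempotent in the Hecke algebra would make two
eigenforms orthogonal at every point. A nonvanishing theorem for local
Rankin--Selberg integrals of Bushnell--Kutzko types then rules this out.
\end{abstract}

\section*{Introduction}

Our subject is the extension to higher rank of the following result of
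Mazur [Maz, II.10.6]:

\begin{thm}
Let $N$ be a prime such that $X_0(N)$ has positive genus. Then the
$\Z$-algebra generated by the Hecke operators on $S_2(\Gamma_0(N))$ has
connected spectrum.
\end{thm}

In concrete terms, one can pass from any eigenform to any other by Galois
conjugations and congruences modulo various primes. The proof is geometric.
An idempotent would split $J_0(N)$ as a principally polarized abelian
variety, and a Jacobian does not split. Building on this argument,
Dieulefait and Pacetti [DP] joined Hilbert eigenforms by chains of
congruences along which the weight and the level are allowed to change.
One can ask whether the theorem holds for $\GL(n)$, and whether the local
types can be kept fixed along the chain. The argument with Jacobians
addresses neither question.

\medskip

We answer both questions over function fields. Let $X$ be a smooth,
projective, geometrically connected curve over $\F_q$, of characteristic
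$p$, with function field $F$ and adeles $\A$. Let $G=\GL(n)$ with $n\geq 2$.
We fix a finite set of places $S$, possibly empty, an inertial class
$\s_v$ of $G(F_v)$ for each $v\in S$, and a finite order character $\omega$
of $F^{\times}\backslash\A^{\times}$.

\begin{df}
Let $\Omega$ be the set of isobaric sums
$\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_r$ on $G(\A)$, with the $\Pi_i$ cuspidal
but not necessarily unitary, which have central character $\omega$, are
unramified outside $S$, and have inertial support $\s_v$ at each $v\in S$.
Let $\Omega_0\subset\Omega$ be the set of cuspidal members.
\end{df}

The set $\Omega_0$ is finite [Har]. Fix $\ell\neq p$ and an isomorphism
$\bar{\Q}_{\ell}\simeq\C$. By Lafforgue's theorem [Laf], $\Omega$ is then the
set of semisimple lisse Weil sheaves of rank $n$ on $X-S$ with given
determinant and given semisimplified restriction to each inertia group, and
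$\Omega_0$ is the set of irreducible ones.

Let $\bar{\Z}\subset\C$ be the ring of algebraic integers, and let $\HH$ be
the spherical Hecke algebra of $G(\A^S)$ with coefficients in $\bar{\Z}$.
Each $\Pi\in\Omega$ has a system of eigenvalues $\eta_{\Pi}:\HH\to\C$, and
we put
$$
\T=\HH\Big/\bigcap_{\Pi\in\Omega}\ker\eta_{\Pi}.
$$
Here is our main result.

\begin{thm}
If $\Omega_0$ is nonempty, then $\Spec\T$ is connected.
\end{thm}

A more general version is Theorem 5 below. In characteristic zero each
member of $\Omega_0$ is an isolated point, so the content of the theorem is
the existence of congruences. If $\Pi$ is cuspidal, $\eta_{\Pi}$ takes values
in $\bar{\Z}$. For a maximal ideal $\lambda\subset\bar{\Z}$ we write
$\Pi\equiv\Pi'$ (mod $\lambda$) when $\eta_{\Pi}$ and $\eta_{\Pi'}$ agree
modulo $\lambda$. For $\lambda\nmid p$, this says that the $\lambda$-adic
local systems of $\Pi$ and $\Pi'$ have the same semisimplified reduction.

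\medskip

We give two consequences. Each $\s_v$ is represented by a list of
supercuspidal representations of groups $\GL(n_i)$ with $\sum n_i=n$. Say
that the $\s_v$ are \emph{in general position} if, whenever $0<m<n$ and a
sublist of total degree $m$ is chosen at every $v\in S$, the product of the
central characters of all the chosen representations is nontrivial on
$\F_q^{\times}$. This holds, for example, if one $\s_v$ is supercuspidal.

\begin{thm}
Suppose the $\s_v$ are in general position, and let $\Pi,\Pi'\in\Omega_0$.
Then there are $\Pi=\Pi^{(0)},\ldots,\Pi^{(m)}=\Pi'$ in $\Omega_0$ and
maximal ideals $\lambda_i\subset\bar{\Z}$ such that
$$
\Pi^{(i-1)}\equiv\Pi^{(i)}\pmod{\lambda_i},\qquad i=1,\ldots,m.
$$
\end{thm}

No Galois conjugations are needed. Thus, however $\Omega_0$ is divided into
two nonempty parts (lifts and non-lifts, say, or finite and infinite
monodromy), there is a congruence between the parts. Sets like $\Omega_0$ are
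the subject of Deligne's counting conjectures [Del], where they are compared
with character varieties. From that point of view, Theorem 3 is an
arithmetic counterpart of the connectedness of generic character varieties,
proved by Hausel, Letellier and Rodriguez-Villegas [HLR]. For a local
connectedness theorem of a similar kind, see Dat and Lanard [DL].

For the second consequence, call $\Pi\in\Omega_0$ \emph{Eisenstein modulo
$\lambda$} if $\eta_{\Pi}(t)\in\lambda$ for every $t\in\HH$ which vanishes on
$\Omega-\Omega_0$.

\begin{thm}
Suppose $\Omega\neq\Omega_0$. Then every $\Pi\in\Omega_0$ is joined by a
chain of congruences within $\Omega_0$ to some $\Pi'$ which is Eisenstein
modulo some $\lambda$. If $\lambda\nmid p$, the $\lambda$-adic local system
of $\Pi'$ is residually reducible.
\end{thm}

In the situation of Theorem 4 we do not prove that $\Omega_0$ is connected on
its own. Note also that an inertial class leaves the monodromy operator
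free. At places of tame principal series type we can bound its Jordan type,
and in particular require it to vanish; see section 5.3. One cannot exclude
any residue characteristic from the chains, not even $p$, as the example in
section 5.4 shows.

\medskip

The proof runs as follows. The forms of a given type make up a lattice which
is an orthogonal sum over the points of a double coset space. By an argument
in the spirit of Kronecker, and of the Eichler--Kneser theorem on orthogonal
decompositions [Kne], an integral idempotent must act point by point. If the
type were the trivial character of a compact open subgroup, one could now use
the connectedness of the Hecke graph. For other types the matrix entries of
Hecke operators are character sums, which may cancel. Instead we show that a
cusp form and a generic eigenform of the same type are not pointwise
orthogonal, because their Rankin--Selberg integral is nonzero. This requires
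test vectors inside an arbitrary type. For supercuspidal representations,
such vectors were found by Kurinczuk and Matringe [KM]. We reduce the general
case to the supercuspidal one by restricting the integral to an open orbit.
An open orbit description of these integrals for principal series is due to
Li, Liu, Su and Sun [LLSS].

\section{The Abstract Setup and the Locality Lemma}

\subsection{Orthogonal Sums of Lattices}

Let $E$ be a number field with ring of integers $\OO$. We consider a set $Y$
and a direct sum
$$
M=\bigoplus_{y\in Y}M_y
$$
of finitely generated projective $\OO$-modules. For an embedding
$\kappa:E\to\C$, write $M^{\kappa}=M\otimes_{\OO,\kappa}\C$. We assume that
every $M^{\kappa}$ carries a positive definite Hermitian form for which the
subspaces $M_y^{\kappa}$ are mutually orthogonal. An endomorphism $t$ of $M$
is called \emph{normal} if, for every $\kappa$, the operator $t^{\kappa}$ has
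an adjoint which commutes with it.

\subsection{Idempotents are Local}

\begin{lem}
Let $e\in\End_{\OO}(M)$ be a normal idempotent. Then every $e^{\kappa}$ is an
orthogonal projection, and $eM_y\subset M_y$ for all $y$.
\end{lem}

\begin{proof}
Fix $\kappa$ and drop it from the notation. As $e$ and $e^*$ are commuting
idempotents, $(e-ee^*)^*(e-ee^*)=0$. Hence $e=ee^*$ is self-adjoint.

Let $p_y$ be the projection onto $M_y$, and let $e_y$ be the endomorphism
$p_ye$ of $M_y$. Its characteristic polynomial has coefficients in $\OO$. For
every $\kappa$, the operator $e_y^{\kappa}$ is the compression of an
orthogonal projection, so it is self-adjoint with eigenvalues in $[0,1]$. An
eigenvalue $a$ of $e_y$ is therefore an algebraic integer all of whose
conjugates lie in $[0,1]$. The norm of $a(1-a)$ is an integer of absolute
value less than one, so $a\in\{0,1\}$. Thus $e_y^{\kappa}$ is itself an
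orthogonal projection. For $f\in M_y^{\kappa}$ we get
$$
\|ef\|^2=(ef,f)=(e_yf,f)=\|p_yef\|^2,
$$
and so $ef=p_yef$.
\end{proof}

\section{Hecke Algebras and Forms of a Given Type}

\subsection{Hecke Algebras}

It is convenient to start from more general local data than inertial classes.
For each $v\in S$, let $J_v\subset G(F_v)$ be a compact open subgroup, and let
$\tau_v$ be an irreducible smooth unitary representation of $J_v$. For
$v\notin S$, take $J_v=G(\oo_v)$ and $\tau_v={\bf 1}$. Put $J=\prod J_v$ and
$\tau=\bigotimes\tau_v$. Thus $\HH$ consists of the compactly supported
$J^S$-biinvariant functions $G(\A^S)\to\bar{\Z}$, where
$J^S=\prod_{v\notin S}J_v$ has volume one.

For $\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_r$, let $I(\Pi)$ denote the normalized
parabolic induction of $\Pi_1\otimes\cdots\otimes\Pi_r$. Its restriction to
$J$ does not depend on the ordering. We define $\Omega(\tau)$ to be the set of
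$\Pi$ with central character $\omega$ such that
$$
\Hom_J(\tau,I(\Pi))\neq 0.
$$
The algebra $\HH$ acts on this space through $\eta_{\Pi}$. Let $\T(\tau)$ be
the quotient of $\HH$ by the intersection of the kernels of these characters.

\subsection{Forms and Pairings}

Let $C^{\infty}_{\omega}$ be the space of locally constant functions on
$G(F)\backslash G(\A)$ with central character $\omega$. The forms of type
$\tau$ are the elements of the $\HH$-module
$$
\mathcal{A}=\Hom_J(\tau,C^{\infty}_{\omega}).
$$
Choose an orthonormal basis $(b_k)$ of $\tau$. For $f,f'\in\mathcal{A}$ we
define the pointwise pairing
$$
\la f,f'\ra(g)=\sum_k f(b_k)(g)\,\overline{f'(b_k)(g)}.
$$
It is independent of the basis, and it is a function on
$Y=\A^{\times}G(F)\backslash G(\A)/J$. Let $\mathcal{A}_c$ be the subspace of
forms supported on finitely many points of $Y$. It contains the cusp forms
[Har]. Integrating $\la f,f'\ra$ over $\A^{\times}G(F)\backslash G(\A)$ gives
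an inner product on $\mathcal{A}_c$. The adjoint of $t\in\HH$ is the function
$g\mapsto\overline{t(g^{-1})}$. It commutes with $t$, since $\HH$ is
commutative.

Next we describe the integral structure. Since $\tau$ has finite image, it has
a $J$-stable lattice $\tau_{\OO}$ over the integers of any sufficiently large
number field $E\subset\C$. We take $E$ to contain the values of $\omega$. Let
$M$ consist of the $f\in\mathcal{A}_c$ for which all functions in
$f(\tau_{\OO})$ are $\OO$-valued, and let $M_y$ be the part supported on $y$.
Evaluation at a representative $g$ of $y$ identifies $M_y$ with
$$
\{u\in\Hom(\tau_{\OO},\OO):\ u=\omega(z)\,u\circ\tau(j)\text{ whenever }
z\in\A^{\times},\ j\in J,\ zgj\in G(F)g\}.
$$
Hence $M^{\kappa}$ is the space $\mathcal{A}_c$ for the conjugate data
$(\tau^{\kappa},\omega^{\kappa})$, which are again unitary. We are thus in the
setup of section 1.1, and every $\OO$-valued $t\in\HH$ gives a normal
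endomorphism of $M$.

In particular, suppose $t$ has an eigenvector in $\mathcal{A}_c$. The
eigenvalue is then an eigenvalue of the compression of $t$ to a finite sum of
the $M_y$, so it is an algebraic integer. This is why $\eta_{\Pi}$ is
$\bar{\Z}$-valued for cuspidal $\Pi$.

\subsection{Pointwise Orthogonality}

\begin{lem}
If $t\in\HH$ maps to zero in $\T(\tau)$, then $t$ annihilates $\mathcal{A}_c$.
\end{lem}

\begin{proof}
Let $t_{\tau}\in C_c^{\infty}(G(\A))$ be the product of $t$ and the idempotent
attached to $\tau$. It kills every $I(\Pi)$ with central character $\omega$,
because either $\tau$ does not occur in it, or $\eta_{\Pi}(t)=0$. Therefore
$t_{\tau}$ kills all cusp forms, and all Eisenstein series attached to
cuspidal data in their domain of convergence. The pseudo-Eisenstein series are
integrals of these, and they span a dense subspace of
$L^2(G(F)\backslash G(\A),\omega)$ by [MW, II.1.12]. As $t_{\tau}$ is a bounded
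operator, it vanishes on this Hilbert space.
\end{proof}

\begin{lem}
Let $e\in\HH$ map to an idempotent of $\T(\tau)$. If $f,f'\in\mathcal{A}$
satisfy $ef=f$ and $ef'=0$, then $\la f,f'\ra(g)=0$ for every $g\in G(\A)$.
\end{lem}

\begin{proof}
Enlarge $E$ so that $e$ is $\OO$-valued. By Lemma 2, applied to $e^2-e$, the
element $e$ acts on $M$ as a normal idempotent. By Lemma 1, it commutes on
$\mathcal{A}_c$ with the operation $p_y$ of restricting a form to $y$. The same
is then true on $\mathcal{A}$, because each value of $ef$ involves only
finitely many values of $f$. Thus $p_yf$ lies in the image of the orthogonal
projection $e$ of $\mathcal{A}_c$, and $p_yf'$ lies in its kernel. Their inner
product is a positive multiple of $\la f,f'\ra(y)$.
\end{proof}

\section{Local Rankin--Selberg Integrals}

\subsection{Good Pairs}

In this section $k$ is a non-archimedean local field, with integers $\oo$,
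uniformizer $\varpi$ and residue cardinality $q_k$, and $G=\GL_n(k)$. The group
$G$ acts on the right on the row vectors $V=k^n$, and hence on the Schwartz
space $\Sch(V)$. Put $\epsilon=(0,\ldots,0,1)$. Let $N$ be the upper unipotent
subgroup, with the generic character defined by an additive character
$\psi\neq 1$. A statement holds for \emph{almost all} $s$ if it fails for only
finitely many values of $q_k^{s}$. A bar denotes the complex conjugate
representation.

A representation is \emph{of Whittaker type} if it has finite length and its
space of Whittaker functionals is one-dimensional. We write $W_x$ for the
Whittaker function of a vector $x$. For two such representations $\rho,\rho'$,
put
$$
\Psi_s(x\otimes\bar{x}'\otimes\Phi)=\int_{N\backslash G}
W_x(g)\overline{W_{x'}(g)}\,\Phi(\epsilon g)\,|\det g|^s\,dg.
$$
We use the following results of [JPS, 2.7 and 2.10].

\begin{itemize}
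\item[(RS1)] These integrals converge for $\mathrm{Re}(s)$ large. They are
rational functions of $q_k^{-s}$, and they are not all zero.
\item[(RS2)] For almost all $s$, the space
$\Hom_G(\rho\otimes\bar{\rho}'\otimes\Sch(V),|\det|^{-s})$ has dimension at
most one.
\end{itemize}

Let $\tau$ be an irreducible unitary representation of a compact open subgroup
$J\subset G$, with orthonormal basis $(b_k)$. For $\alpha\in\Hom_J(\tau,\rho)$
and $\alpha'\in\Hom_J(\tau,\rho')$, define
$$
Z(s,\alpha,\alpha',\Phi)=\sum_k
\Psi_s\big(\alpha(b_k)\otimes\overline{\alpha'(b_k)}\otimes\Phi\big).
$$

\begin{df}
The pair $(J,\tau)$ is good if, for any two irreducible generic
representations $\pi,\pi'$ containing $\tau$, there exist
$\alpha\in\Hom_J(\tau,\pi)$, $\alpha'\in\Hom_J(\tau,\pi')$ and $\Phi$ such that
$Z(s,\alpha,\alpha',\Phi)$ is not identically zero.
\end{df}

\subsection{Decomposed Pairs}

Fix a block decomposition $V=V_1\oplus\cdots\oplus V_r$, and let
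$L=\prod\GL(V_i)$. We call $(J,\tau)$ \emph{decomposed} with respect to $L$ if
the following hold:

\begin{itemize}
\item For every parabolic $Q=LU$, with opposite $Q^-=LU^-$, we have
$J=(J\cap U^-)(J\cap L)(J\cap U)$, and $\tau$ is trivial on $J\cap U$ and
$J\cap U^-$.
\item We have $J\cap L=\prod J_i$ with $J_i\subset\GL(V_i)$, and accordingly
$\tau|_{J\cap L}=\bigotimes\tau_i$.
\end{itemize}

\begin{lem}
If $(J,\tau)$ is decomposed, then $J$ stabilizes a lattice of the form
$\Lambda=\bigoplus\Lambda_i$ with $\Lambda_i\subset V_i$.
\end{lem}

\begin{proof}
First we show that $J$ is generated by $J\cap L$ and its intersections with the
root groups $U_{ij}=1+\Hom(V_i,V_j)$. Let $H$ be an intersection of unipotent
radicals of parabolics with Levi factor $L$, and let $LU$ be any such
parabolic. Then $H=(H\cap U^-)(H\cap U)$. Since the product map on
$U^-\times L\times U$ is injective,
$$
J\cap H=(J\cap H\cap U^-)(J\cap H\cap U).
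$$
Apply this for all the parabolics in turn. Two distinct roots have opposite
signs for some ordering, so in the end each factor lies in a single root group.

Now take any $J$-stable lattice $\Lambda^0$, and let $\Lambda_i$ be its
projection to $V_i$. Then $\Lambda=\bigoplus\Lambda_i$ contains $\Lambda^0$ and
is stable under $J\cap L$. If $1+x\in J\cap U_{ij}$, then
$\Lambda x=\Lambda^0x\subset\Lambda^0\subset\Lambda$.
\end{proof}

\subsection{The Open Orbit}

Fix opposite parabolics $Q,Q^-$ with Levi factor $L$. Let $\rho_i,\rho_i'$ be
representations of $\GL(V_i)$ of Whittaker type. Put $\rho=\bigotimes\rho_i$
and $\rho'=\bigotimes\rho_i'$, and form the normalized inductions
$$
I=\Ind_Q^G\rho,\qquad I'=\Ind_{Q^-}^G\rho'.
$$
We view $I\otimes\bar{I}'$ as a space of sections over
$Q\backslash G\times Q^-\backslash G$. The $G$-orbit of the base point is open,
with stabilizer $L$. The sections supported on it form a subrepresentation
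$$
I^0\simeq\cind_L^G(\rho\otimes\bar{\rho}'),
$$
since the two modulus characters cancel on $L$.

\begin{lem}
For almost all $s$, the following restriction map is injective:
$$
\Hom_G(I\otimes\bar{I}'\otimes\Sch(V),|\det|^{-s})\to
\Hom_G(I^0\otimes\Sch(V),|\det|^{-s}).
$$
\end{lem}

\begin{proof}
A point of $Q\backslash G\times Q^-\backslash G$ is a pair of increasing flags
$(A_i)$, $(B_j)$ in $V$, indexed by $0,\ldots,r$, with
$\dim A_i+\dim B_{r-i}=n$. There are finitely many orbits, and the open one is
defined by $A_i\cap B_{r-i}=0$ for all $i$. Fix a pair outside the open orbit,
with stabilizer $R$. By the filtration by orbits and Frobenius reciprocity, it
suffices to prove that
$$
\Hom_R(\theta\otimes\Sch(V),\delta|\det|^{-s})=0
$$
for almost all $s$. Here $\delta$ is a positive character of $R$ independent of
$s$, and $\theta$ is a representation of finite length of
$$
D=\prod_i\GL(A_i/A_{i-1})\times\prod_j\GL(B_j/B_{j-1}),
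$$
on which $R$ acts through the natural map $R\to D$. Note that
$\delta|\det|^{-s}$ is trivial on unipotent subgroups.

Choose a decomposition $V=\bigoplus V_{(i,j)}$ such that $A_m$ is the sum of
the pieces with $i\leq m$, and $B_m$ is the sum of those with $j\leq m$. By a
position we mean a pair $(i,j)$ with $V_{(i,j)}\neq 0$, and we order the
positions coordinatewise. For some $m$ we have $A_m\cap B_{r-m}\neq 0$, and
hence also $A_m+B_{r-m}\neq V$. So there are a minimal position $b$ and a
maximal position $a$ with
$$
b\leq(m,r-m),\qquad a\geq(m+1,r-m+1).
$$
Let $V^{\flat}$ be the sum of all pieces other than $V_a$. The subspaces
$V_b\subset V^{\flat}$ are $R$-stable, and we have an exact sequence
$$
0\to\Sch(V-V^{\flat})\to\Sch(V)\to\Sch(V^{\flat})\to 0.
$$
The group $1+\Hom(V_a,V_b)$ lies in the kernel of $R\to D$. Its orbits on
$V-V^{\flat}$ are the cosets of $V_b$, so its coinvariants on
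$\Sch(V-V^{\flat})$ are given by integration along $V_b$. It therefore suffices
to prove the vanishing with $\Sch(V)$ replaced by each of
$$
\Sch_a=\Sch(V^{\flat}),\qquad \Sch_b=\Sch\big((V-V^{\flat})/V_b\big).
$$

Let $N_a$ be generated by the groups $1+\Hom(V_a,V_{c})$, where $c$ runs over
the other positions in the row or column of $a$. Let $N_b$ be generated by the
groups $1+\Hom(V_{c},V_b)$, where $c$ runs over the other positions in the row
or column of $b$. Both lie in $R$, because $a$ is maximal and $b$ is minimal.
For $c\in\{a,b\}$, let $z_c\in R$ act as $\varpi$ on $V_c$ and as the identity
on the other pieces. Then:

\begin{itemize}
\item On $\Sch_c$, the group $N_c$ acts trivially and $z_c$ acts by a scalar.
\item The image of $N_c$ in $D$ is the unipotent radical of a parabolic
subgroup (possibly $D$ itself), and the image of $z_c$ is central in a Levi
factor.
\end{itemize}

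An equivariant linear form on $\theta\otimes\Sch_c$ thus factors through
$\theta_{N_c}\otimes\Sch_c$. The Jacquet module $\theta_{N_c}$ has finite
length, so on this space $z_c$ is annihilated by a nonzero polynomial which
does not depend on $s$. If the form is nonzero, then
$\delta(z_c)q_k^{s\dim V_c}$ is a root of that polynomial. This happens for
only finitely many values of $q_k^s$.
\end{proof}

\begin{prop}
Let $(J,\tau)$ be decomposed, and let $\Lambda$ be as in Lemma 4. Suppose that
for every $i$ there are $a_i\in\Hom_{J_i}(\tau_i,\rho_i)$ and
$a_i'\in\Hom_{J_i}(\tau_i,\rho_i')$ with
$$
Z(s,a_i,a_i',1_{\Lambda_i})\not\equiv 0.
$$
Let $\pi$ and $\pi'$ be irreducible generic quotients of $I$ and $I'$. Then
$Z(s,\alpha,\alpha',1_{\Lambda})\not\equiv 0$ for some
$\alpha\in\Hom_J(\tau,\pi)$ and $\alpha'\in\Hom_J(\tau,\pi')$.
\end{prop}

\begin{proof}
Put $a=\bigotimes a_i$ and $a'=\bigotimes a_i'$. For $b\in\tau$, let
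$\phi(b)\in I$ be the section supported on $QJ$ whose value at $j\in J$ is
$a(\tau(j)b)$. It is well defined because $(J,\tau)$ is decomposed, and
$\phi\in\Hom_J(\tau,I)$. Define $\phi'\in\Hom_J(\tau,I')$ in the same way,
using $Q^-$ and $a'$. Let $\alpha$ and $\alpha'$ be their composites with the
quotient maps, and consider
$$
\xi=\sum_k\phi(b_k)\otimes\overline{\phi'(b_k)}\in I\otimes\bar{I}'.
$$
Let $j_1,j_2\in J$, and write $j_1j_2^{-1}=xx^-$ with $x\in J\cap Q$ and
$x^-\in J\cap Q^-$. Then $(Qj_1,Q^-j_2)=(Qj,Q^-j)$ for $j=x^-j_2$. Hence $\xi$
is supported on the $J$-orbit of the base point. In other words $\xi\in I^0$,
and as a function on $G$ it is supported on $LJ$. Since $\tau$ is unitary, its
value at every point of $J$ is
$$
\xi_L=\sum_k a(b_k)\otimes\overline{a'(b_k)}.
$$

Choose $s$ with large real part, outside finitely many exceptional values of
$q_k^s$. By (RS1), the Rankin--Selberg form of $\pi$ and $\pi'$ pulls back to a
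nonzero form on $I\otimes\bar{I}'\otimes\Sch(V)$. By Lemma 5, its restriction
to $I^0\otimes\Sch(V)$ is nonzero. By Frobenius reciprocity, that restriction
is
$$
h\otimes\Phi\mapsto\int_{L\backslash G}\beta\big(h(g)\otimes g\Phi\big)\,
|\det g|^s\,dg
$$
for a nonzero $\beta\in\Hom_L(\rho\otimes\bar{\rho}'\otimes\Sch(V),|\det|^{-s})$.
Now $\Sch(V)=\bigotimes\Sch(V_i)$. By (RS1) and (RS2) for each block, $\beta$ is
a nonzero multiple of the product of the Rankin--Selberg forms of the blocks.
As $1_{\Lambda}$ is $J$-invariant, we obtain
$$
Z(s,\alpha,\alpha',1_{\Lambda})=\mathrm{vol}(L\backslash LJ)\,
\beta(\xi_L\otimes 1_{\Lambda})=c\prod_iZ(s,a_i,a_i',1_{\Lambda_i})
$$
with $c\neq 0$. The right side is nonzero for almost all such $s$.
\end{proof}

\subsection{Types}

Let $\s=[L,\sigma]$ be an inertial class, where $\sigma=\bigotimes\sigma_i$ and
the $\sigma_i$ are unitary supercuspidal. The main theorem of Bushnell and
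Kutzko [BK2] provides a $G$-cover $(J,\tau)$ of a product of types
$(J_i,\tau_i)$ for the $\sigma_i$. By [BK1, 8.1 and 8.3] it has the following
properties, which are all we need:

\begin{itemize}
\item The pair $(J,\tau)$ is decomposed with respect to $L$, and $\sigma_i$
contains $\tau_i$.
\item An irreducible representation of $G$ contains $\tau$ if and only if its
inertial support is $\s$.
\end{itemize}

\begin{prop}
This pair $(J,\tau)$ is good.
\end{prop}

\begin{proof}
Let $\pi,\pi'$ be irreducible and generic, with inertial support $\s$. Each is a
quotient of the representation induced from some ordering of its cuspidal
support. Two adjacent factors which are not unramified twists of one another
can be exchanged without changing the induced representation [BZ, 2.9 and 4.2].
We can therefore put the inertial classes of the factors in any order we like.
It follows that $\pi$ and $\pi'$ are quotients of $I$ and $I'$, where
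$$
\rho_i=\sigma_i\otimes|\det|^{s_i},\qquad
\rho_i'=\sigma_i\otimes|\det|^{s_i'}
$$
for suitable $s_i,s_i'\in\C$. Take $a_i=a_i'$ to be an embedding of $\tau_i$ in
$\sigma_i$, and let $W_k$ be the Whittaker functions in $\sigma_i$ of an
orthonormal basis of $\tau_i$. Then
$$
Z(s,a_i,a_i',1_{\Lambda_i})=\int\sum_k|W_k(g)|^2\,1_{\Lambda_i}(\epsilon g)\,
|\det g|^{s+s_i+\bar{s}_i'}\,dg.
$$
When the exponent is real, the integrand is nonnegative. It is not identically
zero, since multiplying $g$ by a central element moves $\epsilon g$ into
$\Lambda_i$ without changing $|W_k(g)|$. Now apply Proposition 1.
\end{proof}

\subsection{Parahoric Subgroups}

Let $J$ be the inverse image in $\GL_n(\oo)$ of the block upper triangular
subgroup over the residue field, with blocks of sizes $n_i=\dim V_i$. Let
$\tau=\prod\chi_i\circ\det$ be a character of its reductive quotient. The
characters $\chi_i$ of $(\oo/\varpi)^{\times}$ need not be distinct.

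\begin{prop}
This pair $(J,\tau)$ is good. In particular, $(\GL_n(\oo),{\bf 1})$ is good.
\end{prop}

\begin{proof}
We begin with a single block. Let $K=\GL_n(\oo)$, let $\eta$ be a character of
the spherical Hecke algebra, and let $\mathcal{U}_{\eta}$ be the quotient of
$\cind_K^G{\bf 1}$ by the kernel of $\eta$. It is finitely generated and the
Bernstein center acts on it by scalars, so it has finite length [Ber]. Its
Whittaker functionals correspond to the spherical Whittaker functions with
eigenvalues $\eta$.

Suppose $\psi$ has conductor $\oo$. By Shintani's formula [Shi], there is
exactly one such function $W$ up to scalars. It has $W(1)\neq 0$, and it is
supported on the cosets $N\varpi^{\mu}K$ with $\mu_1\geq\cdots\geq\mu_n$. So
$\mathcal{U}_{\eta}$ is of Whittaker type. The Rankin--Selberg integral of two
such functions against $1_{\oo^n}$ is a power series in $q_k^{-s}$ with nonzero
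constant term. Changing the conductor of $\psi$ (by left translation by a
diagonal matrix with last entry $1$), or scaling the lattice $\oo^n$,
multiplies the integral by a nonzero monomial. Twisting both representations by
the same unitary character does not change it.

In general $(J,\tau)$ is decomposed, with $J_i=\GL_{n_i}(\oo)$. Let $\pi$ be an
irreducible generic representation containing $\tau$. By [MP, 6.7], its Jacquet
module along $Q^-$ contains $\tau|_{J\cap L}$. Choose a Hecke eigenvector in
this isotypic space. It defines a nonzero map from $\rho=\bigotimes\rho_i$ to
the Jacquet module, where $\rho_i$ is the twist of some $\mathcal{U}_{\eta_i}$
by a fixed unitary extension of $\chi_i$. By second adjointness, $\pi$ is a
quotient of $\Ind_Q^G\rho$. In the same way $\pi'$ is a quotient of some
$\Ind_{Q^-}^G\rho'$. The first part of the proof verifies the hypothesis of
Proposition 1.
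\end{proof}

\section{End of the Proof}

\subsection{Generic Realizations}

We return to the global notation of section 2, and fix a nontrivial character
$\psi$ of $F\backslash\A$. Call $\Pi\in\Omega(\tau)$ \emph{globally generic} if
$I(\Pi)$ is irreducible and embeds in the space of automorphic forms in such a
way that the $\psi$-Whittaker coefficient is nonzero on it. Cuspidal
representations are globally generic [Shk].

\begin{lem}
Let $e$ be an idempotent of $\T(\tau)$, and let $\Pi\in\Omega(\tau)$. Then there
is a globally generic $\Pi'\in\Omega(\tau)$ with $\eta_{\Pi'}(e)=\eta_{\Pi}(e)$.
\end{lem}

\begin{proof}
Write $\Pi=\Pi_1\boxplus\cdots\boxplus\Pi_r$, with $\Pi_i$ on $\GL(n_i)$. We may
assume $r>1$. Twist each $\Pi_i$ by $|\det|^{s_i}$, where $\sum n_is_i=0$. The
resulting sums $\Pi'$ all lie in $\Omega(\tau)$. The value $\eta_{\Pi'}(e)$ is
$0$ or $1$ and depends continuously on $(s_i)$, so it is constant.

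Take all $\mathrm{Re}(s_i-s_{i+1})$ large. By avoiding countably many values of
the differences $s_i-s_j$, we can make $I(\Pi')$ irreducible at every place
[Zel, 8.5]. The Eisenstein series converge absolutely, and their Whittaker
coefficient unfolds to the product of the local Jacquet integrals, as in
[Sha, 7.1]. Each of these is a nonzero functional. By [CS], its value on the
normalized spherical vector at almost every place is
$\prod_{i<j}L(1,\Pi_{i,v}'\times\Pi_{j,v}'^{\vee})^{-1}$. In our range the
product of these values converges absolutely, so the Whittaker coefficient is
nonzero.
\end{proof}

\subsection{The Global Integral}

\begin{prop}
Suppose $(J_v,\tau_v)$ is good for every $v\in S$. Let $\Pi\in\Omega(\tau)$ be
cuspidal, and let $\Pi'\in\Omega(\tau)$ be globally generic. Then there are
$f,f'\in\mathcal{A}$, with eigenvalues $\eta_{\Pi}$ and $\eta_{\Pi'}$, such that
the function $\la f,f'\ra$ is not identically zero.
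\end{prop}

\begin{proof}
The local components of $\Pi$ and $I(\Pi')$ are irreducible and generic. At
every place choose $\alpha_v,\alpha_v',\Phi_v$ with
$Z(s,\alpha_v,\alpha_v',\Phi_v)\not\equiv 0$. Outside $S$ this is possible by
Proposition 3, and there we take $\Phi_v=1_{\oo_v^n}$. At almost all places we
normalize the spherical Whittaker functions by $W_v(1)=1$. Put
$f=\bigotimes\alpha_v$, $f'=\bigotimes\alpha_v'$ and $\Phi=\bigotimes\Phi_v$.
Let $W_k$ and $W_k'$ be the global Whittaker functions of $f(b_k)$ and
$f'(b_k)$. For $d\in\Z$, let $G(\A)_d$ be the set where $|\det g|=q^{-d}$.

Suppose $W_k(g)\Phi(\epsilon g)\neq 0$, and let $(t_1,\ldots,t_n)$ be the
diagonal part of $g$ in an Iwasawa decomposition. Then at each place $v$ the
valuations of the $t_i/t_{i+1}$ and of $t_n$ are bounded below by a constant,
which is zero for almost all $v$. Hence $W_k(g)\Phi(\epsilon g)$ has compact
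support on $N(F)\backslash G(\A)_d$. This justifies the usual unfolding, which
we recall.

Let $P$ be the stabilizer of $\epsilon$. By [Shk], the cusp form $f(b_k)$ equals
$\sum W_k(\gamma g)$, summed over $N(F)\backslash P(F)$. With suitable measures,
it follows that
\begin{align*}
\int_{G(F)\backslash G(\A)_d}\la f,f'\ra(g)\sum_{x\in F^n-0}\Phi(xg)\,dg
&=\int_{P(F)\backslash G(\A)_d}\la f,f'\ra(g)\,\Phi(\epsilon g)\,dg\\
&=\int_{N(\A)\backslash G(\A)_d}\sum_kW_k(g)\overline{W_k'(g)}\,
\Phi(\epsilon g)\,dg.
\end{align*}
Call this number $c_d$. By the uniqueness of local Whittaker models, we have an
identity of formal Laurent series in $q^{-s}$,
$$
\sum_dc_d\,q^{-ds}=C\prod_vZ(s,\alpha_v,\alpha_v',\Phi_v),\qquad C\neq 0.
$$
Every factor on the right is nonzero, and almost all are of the form
$1+O(q_v^{-s})$. So some $c_d$ is nonzero.
\end{proof}

\subsection{Proof of the Main Theorem}

The general form of Theorem 2 reads as follows.

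\begin{thm}
Suppose $(J_v,\tau_v)$ is good for every $v\in S$, and that $\Omega(\tau)$ has a
cuspidal member. Then $\Spec\T(\tau)$ is connected.
\end{thm}

\begin{proof}
Let $\Pi$ be a cuspidal member, and let $e\in\HH$ map to an idempotent of
$\T(\tau)$. After replacing $e$ by $1-e$ if necessary, we have
$\eta_{\Pi}(e)=1$. Suppose the idempotent is not $1$. Then $\eta_{\Pi'}(e)=0$
for some $\Pi'\in\Omega(\tau)$, and by Lemma 6 we may take $\Pi'$ globally
generic. The forms $f,f'$ of Proposition 4 satisfy $ef=f$ and $ef'=0$, but they
are not pointwise orthogonal. This contradicts Lemma 3.
\end{proof}

To obtain Theorem 2, let $(J_v,\tau_v)$ be the Bushnell--Kutzko type of $\s_v$.
It is good by Proposition 2. All irreducible subquotients of $I(\Pi)_v$ have the
same inertial support, so $\Omega(\tau)=\Omega$ and $\T(\tau)=\T$.

\section{Applications}

\subsection{Types in General Position}

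We prove Theorem 3. Suppose $\Pi_1\boxplus\cdots\boxplus\Pi_r\in\Omega$ with
$r>1$. At each $v\in S$, the cuspidal support of $\Pi_1$ selects a sublist of
$\s_v$, up to unramified twist. The central character of $\Pi_1$ is unramified
outside $S$ and trivial on $\F_q^{\times}\subset F^{\times}$. This contradicts
general position, so $\Omega=\Omega_0$.

Therefore $\Spec\T$ is the union of the finitely many closed subsets
$V(\ker\eta_{\Pi})$, each a copy of $\Spec\bar{\Z}$. Two of them meet exactly
when the corresponding representations are congruent modulo some $\lambda$. By
Theorem 2, the graph of these intersections is connected. \qed

\subsection{Eisenstein Congruences}

We prove Theorem 4. Let $\mathfrak{a}\subset\HH$ be the ideal of elements
vanishing on $\Omega-\Omega_0$. Then $\Spec\T$ is the union of the nonempty
closed set $V(\mathfrak{a})$ and the finitely many $V(\ker\eta_{\Pi})$ with
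$\Pi\in\Omega_0$. Take the union of the latter sets over all representations
joined to a given one by chains within $\Omega_0$. If this union missed
$V(\mathfrak{a})$, it would be a proper open and closed subset. This proves the
first assertion.

Now let $\Pi'$ be Eisenstein modulo $\lambda\nmid p$. By [Har], the set
$\Omega-\Omega_0$ is contained in finitely many families
$$
(\Pi_1\otimes z_1^{\deg})\boxplus\cdots\boxplus(\Pi_r\otimes z_r^{\deg}),
\qquad z_i\in\C^{\times},
$$
where $r>1$ and the $\Pi_i$ have central characters of finite order. Their
Satake parameters are units in $\bar{\Z}[1/p]$, by the integrality noted in
section 2.2. Each family thus defines a homomorphism
$$
\HH[1/p]\to\bar{\Z}[1/p][z_1^{\pm1},\ldots,z_r^{\pm1}].
$$
It is an integral map. Indeed, for $v\notin S$, a unit multiple of
$z_i^{\deg v}$ is a root of the Hecke polynomial at $v$, which is monic with
invertible constant term.

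The kernel of $\eta_{\Pi'}$ modulo $\lambda$ is a maximal ideal containing
$\mathfrak{a}$, so it contains the kernel of one of these maps. By lying over,
the reduction of $\eta_{\Pi'}$ is the specialization of that map at some
$\bar{z}_i\in(\bar{\Z}/\lambda)^{\times}$. By Chebotarev and Brauer--Nesbitt, the
semisimplified residual representation of $\Pi'$ is the sum of those of the
$\Pi_i$, twisted by $\bar{z}_i^{\deg}$. \qed

\subsection{Prescribing Jordan Blocks}

Suppose that at some places $v\in S$ the inertial type is a sum of characters
$\chi$ of $(\oo_v/\varpi_v)^{\times}$, with multiplicities $m_{v,\chi}$. At these
places, choose a partition $\mu_{v,\chi}$ of each $m_{v,\chi}$.

\begin{thm}
Theorems 2, 3 and 4 remain true if $\Omega$ is replaced by the subset on which
the Jordan type of the monodromy on each $\chi$-part is at most $\mu_{v,\chi}$
in the dominance order. In particular, one may require the local monodromy at
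these places to be semisimple.
\end{thm}

\begin{proof}
At such a place, take the pair $(J_v,\tau_v)$ of section 3.5 in which the sizes
of the blocks carrying $\chi$ form the transposed partition $\mu_{v,\chi}^t$. A
representation containing $\tau_v$ has the given inertial support, by
[MP, 6.7].

Let $\Pi\in\Omega$ have Jordan types $\nu_{\chi}$ at $v$. The $\Pi_{i,v}$ are
generic, so by [Zel, 9.7] the representation $I(\Pi)_v$ is induced from twisted
Steinberg representations whose sizes are the parts of the $\nu_{\chi}$. Pass to
the invariants under the first congruence subgroup, and use Harish-Chandra
theory for $\GL(n)$ over the residue field. The multiplicity of $\tau_v$ in
$I(\Pi)_v$ is then a product of inner products of characters of symmetric
groups,
$$
\prod_{\chi}\big\la\Ind_{S_{\nu_{\chi}}}^{S_{m_{v,\chi}}}\mathrm{sgn},\
\Ind_{S_{\mu_{v,\chi}^t}}^{S_{m_{v,\chi}}}{\bf 1}\big\ra.
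$$
Each factor counts the $(0,1)$-matrices with row sums $\nu_{\chi}$ and column
sums $\mu_{v,\chi}^t$. By the Gale--Ryser theorem, it is nonzero exactly when
$\nu_{\chi}\leq\mu_{v,\chi}$. So the subset in question is $\Omega(\tau)$, and
Theorem 5 applies by Propositions 2 and 3. The arguments of sections 5.1 and 5.2
are unchanged.
\end{proof}

\subsection{Kloosterman Sheaves}

Finally, we show that every residue characteristic is sometimes needed. Let $n$
be any prime number, possibly $p$. Take $X=\mathbb{P}^1$ and $S=\{0,\infty\}$,
with the inertial types and the determinant of the Kloosterman sheaf
$\mathrm{Kl}_n(\frac{n-1}{2})$. The type at $\infty$ is supercuspidal. By
rigidity [Kat, 4.1.6 and 8.7.1], the set $\Omega$ consists of the twists
$\Pi_{\zeta}$ of this sheaf by $\zeta^{\deg}$, where $\zeta^n=1$.

Let $t$ be the sum of the standard Hecke operators $T_{v,1}$ over the points
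$v\in\F_q^{\times}$. Then
$$
\eta_{\Pi_{\zeta}}(t)=\zeta\,(-1)^{n-1}
\sum_{x_1,\ldots,x_n\in\F_q^{\times}}\psi_0(x_1+\cdots+x_n)=-\zeta,
$$
where $\psi_0$ is the additive character defining $\mathrm{Kl}_n$. Hence two
distinct members of $\Omega$ can be congruent only modulo primes above $n$, and
$\Spec\T[1/n]$ is disconnected.

\begin{thebibliography}{LLSS}

\bibitem[Ber]{Ber} J. Bernstein, \emph{Le ``centre'' de Bernstein} (written by
P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local,
Hermann, 1984.

\bibitem[BZ]{BZ} I. Bernstein and A. Zelevinsky, \emph{Induced representations
of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977).

\bibitem[BK1]{BK1} C. Bushnell and P. Kutzko, \emph{Smooth representations of
reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc.
77 (1998).

\bibitem[BK2]{BK2} C. Bushnell and P. Kutzko, \emph{Semisimple types in
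$\GL_n$}, Compositio Math. 119 (1999).

\bibitem[CS]{CS} W. Casselman and J. Shalika, \emph{The unramified principal
series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41
(1980).

\bibitem[DL]{DL} J.-F. Dat and T. Lanard, \emph{Depth zero representations over
$\bar{\Z}[1/p]$}, preprint, 2022.

\bibitem[Del]{Del} P. Deligne, \emph{Comptage de faisceaux $l$-adiques},
Ast\'erisque 369 (2015).

\bibitem[DP]{DP} L. Dieulefait and A. Pacetti, \emph{Connectedness of Hecke
algebras and the Rayuela conjecture: a path to functoriality and modularity},
arXiv:1402.6270.

\bibitem[Har]{Har} G. Harder, \emph{Chevalley groups over function fields and
automorphic forms}, Ann. of Math. 100 (1974).

\bibitem[HLR]{HLR} T. Hausel, E. Letellier and F. Rodriguez-Villegas,
\emph{Arithmetic harmonic analysis on character and quiver varieties II}, Adv.
Math. 234 (2013).

\bibitem[JPS]{JPS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika,
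\emph{Rankin--Selberg convolutions}, Amer. J. Math. 105 (1983).

\bibitem[Kat]{Kat} N. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy
Groups}, Ann. of Math. Studies 116, 1988.

\bibitem[Kne]{Kne} M. Kneser, \emph{Zur Theorie der Kristallgitter}, Math. Ann.
127 (1954).

\bibitem[KM]{KM} R. Kurinczuk and N. Matringe, \emph{Test vectors for local
cuspidal Rankin--Selberg integrals}, Nagoya Math. J. 233 (2019).

\bibitem[Laf]{Laf} L. Lafforgue, \emph{Chtoucas de Drinfeld et correspondance de
Langlands}, Invent. Math. 147 (2002).

\bibitem[LLSS]{LLSS} J.-S. Li, D. Liu, F. Su and B. Sun, \emph{Rankin--Selberg
convolutions for $\GL(n)\times\GL(n)$ and $\GL(n)\times\GL(n-1)$ for principal
series representations}, Sci. China Math. 66 (2023).

\bibitem[Maz]{Maz} B. Mazur, \emph{Modular curves and the Eisenstein ideal},
Publ. Math. IH\'ES 47 (1977).

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral
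Decomposition and Eisenstein Series}, Cambridge Tracts in Math. 113, 1995.

\bibitem[MP]{MP} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined
minimal $K$-types}, Comment. Math. Helv. 71 (1996).

\bibitem[Sha]{Sha} F. Shahidi, \emph{Eisenstein Series and Automorphic
$L$-Functions}, AMS Colloquium Publ. 58, 2010.

\bibitem[Shk]{Shk} J. Shalika, \emph{The multiplicity one theorem for $\GL_n$},
Ann. of Math. 100 (1974).

\bibitem[Shi]{Shi} T. Shintani, \emph{On an explicit formula for class-1
``Whittaker functions'' on $\GL_n$ over $P$-adic fields}, Proc. Japan Acad. 52
(1976).

\bibitem[Zel]{Zel} A. Zelevinsky, \emph{Induced representations of reductive
$p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

\end{thebibliography}

\end{document}
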